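\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}

\title{The largest multilinear singular values of non-cubic tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma_k$ be the largest mode-$k$ singular value of a norm-$1$ tensor of format $I_1\times\dots\times I_N$. Domanov, Stegeman, and De Lathauwer found all possible tuples $(\sigma_1,\dots,\sigma_N)$ for cubic tensors. For other formats they left a gap between necessary and sufficient conditions. We close this gap for $N=3$. For every format we give a finite list of linear inequalities in $\sigma_1^2,\sigma_2^2,\sigma_3^2$ that is necessary and sufficient, for both real and complex tensors. The list is produced by two recursions on integer polynomials, the main one of Euclidean type. The number of facets of the feasible set is unbounded as the format varies. For $N\geq4$ we determine the feasible set, through its support function, whenever the largest dimension is at most half the product of the two smallest. We also give it in closed form for a class of formats containing the cubic ones.
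\end{abstract}

\section{Introduction}
We write $\|\cdot\|$ for the Frobenius norm, $^H$ for the conjugate transpose, $\preceq$ for the positive semidefinite order, and $y_+$ for $\max(y,0)$. A \emph{polynomial in $t$} is a finite sum of terms $ct^l$ with $c\in\mathbb Z$ and $l\in\mathbb R$. Such sums form a ring $\Lambda$, and we put $\bar g(t)=g(1/t)$. In the results on third-order tensors all exponents are integers.

Let $\T\in\C^{I_1\times\dots\times I_N}$, where $N\geq3$ and all $I_k\geq2$. Let $\mathbf T_{(k)}$ be its mode-$k$ unfolding and $\mathbf R_k=\mathbf T_{(k)}\mathbf T_{(k)}^H$. The singular values of the unfoldings are the \emph{multilinear (ML) singular values} of $\T$ \cite{HOSVD}, and $\sigma_k$ denotes the largest one in mode $k$. A point $x\in\mathbb R^N$ is \emph{feasible} if $x=(\sigma_1^2,\dots,\sigma_N^2)$ for a norm-$1$ tensor. The set of feasible points is denoted by $\Pi$. It is a convex polytope, and it does not change if only real tensors are allowed (see Section~\ref{sec:aux}).

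The question of which ML singular values can occur together was raised in \cite{HU}. Domanov, Stegeman, and De Lathauwer \cite{DSD} proved that every feasible point satisfies
\begin{equation}\label{eq:DSD}
\frac1{I_j}\leq x_j\leq1,\qquad \sum_{k\neq j}(1-x_k)\geq1-x_j,\qquad j=1,\dots,N,
\end{equation}
and that \eqref{eq:DSD} is sufficient if $I_1=\dots=I_N$. For $2\times\dots\times2$ tensors see also \cite{HSS,Seigal}. For non-cubic third-order formats, \cite{DSD} gives a smaller polytope of feasible points and leaves the region between the two polytopes undecided, apart from some special points.

The problem is part of the quantum marginal problem \cite{Kraemer}. For each fixed format, Klyachko \cite{Klyachko} described all possible ML singular values in terms of Schubert calculus. The resulting lists grow quickly and have been computed only in small formats \cite{VW,BDR}, up to $7\times7\times7$. Morelli \cite{Morelli} found large families of inequalities that hold in all formats, but they are not complete. The closest result that is exact in all formats is due to Bryan, Reichstein, and Van Raamsdonk \cite{BRV}, who decided when the single point $S=(1/I_1,\dots,1/I_N)$ is feasible.

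In this paper we determine all of $\Pi$ for $N=3$. Three kinds of inequalities must be added to \eqref{eq:DSD}. The first kind is elementary:
\begin{equation}\label{eq:rank}
\sum_{k\neq i,j}(1-x_k)\geq1-I_ix_j,\qquad i\neq j.
\end{equation}
For $N=3$ it reads $x_k\leq I_ix_j$ and also follows from \cite[Theorem 6.3.1]{Klyachko}. The other two kinds are generated by the procedures below.

For an integer $Q\geq1$ put $u_0=0$, $u_1=1$, and $u_{l+2}=Qu_{l+1}-u_l$. The \emph{$Q$-pairs} are the ordered pairs of vectors
\[
\big((u_{l+1},u_l),(u_{l+2},u_{l+1})\big)\quad\text{and}\quad\big((u_{l+1},u_{l+2}),(u_l,u_{l+1})\big),
\]
where $l\geq0$ if $Q\geq2$, and $l=0$ if $Q=1$. Every $Q$-pair $((r_1,s_1),(r_2,s_2))$ has $r_1s_2-r_2s_1=1$. It \emph{splits} $(r,s)$ if $(r,s)=r'(r_1,s_1)+s'(r_2,s_2)$ with positive integers $r',s'$. At most one $Q$-pair splits a given vector.

\medskip\noindent\textbf{Procedure A.} The input consists of positive integers $m,n$ and a polynomial $f$ with nonnegative coefficients and exponents and with a positive constant term. The output is a list of inequalities in $a,b,\gamma$. Start with
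\[
\sE=(g_E,h_E)=(0,1),\qquad \sF=(g_F,h_F)=(1,0),\qquad (r,s)=(n,m).
\]
\begin{enumerate}
\item Compute $\epsilon=fg_F\bar h_E-g_F\bar g_E-h_F\bar h_E$. If $\epsilon=0$, output
\begin{equation}\label{eq:A0}
r\,g_E(1)\,a+s\,h_F(1)\,b\geq1
\end{equation}
and stop.
\item Let $Qt^l$ be the lowest term of $\epsilon$ (we shall see that $Q>0$). Replace $\sE$ by $t^l\sE$. Put $(g,h)=r\sE+s\sF$, let $\beta$ be the largest exponent of $h$, and output
\begin{equation}\label{eq:A}
\gamma+g'(1)\,a+(\beta n-h'(1))\,b\geq\beta .
\end{equation}
\item If no $Q$-pair splits $(r,s)$, stop. Otherwise replace $(\sE,\sF,r,s)$ by $(r_1\sE+s_1\sF,\ r_2\sE+s_2\sF,\ r',s')$ and return to 1.
\end{enumerate}
Since $r+s$ decreases, there are fewer than $m+n$ passes.

\medskip\noindent\textbf{Procedure B.} The input is a format $(I_1,\dots,I_N)$. Let $d$ be a largest dimension and $D$ the product of the others. While $D/2<d<D$, replace the dimension $d$ by $D-d$ (a \emph{castling step}) and recompute $d$ and $D$. If this ends with $d\leq D$, the input format is called \emph{balanced} and there is no output.

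Otherwise, assign polynomials $p_1,\dots,p_N$ to the modes. The mode of $d$ gets $D+(d-D)t$, and every other mode gets its current dimension. Now undo the castling steps in reverse order. Undoing a step in mode $i$ simultaneously replaces $p_i$ by $\prod_{k\neq i}p_k-\bar p_i$ and every other $p_k$ by $\bar p_k$. Let $\beta_k$ be the largest exponent of the final $p_k$. Output
\begin{equation}\label{eq:B}
\sum_kc_kx_k\geq\sum_k\beta_k,\qquad c_k=\beta_kI_k-p_k'(1).
\end{equation}

Our main result is the following.

\begin{theorem}\label{th:main}
Let $I_1,I_2,I_3\geq2$. A point $(x_1,x_2,x_3)$ is feasible, by a real or by a complex $I_1\times I_2\times I_3$ tensor, if and only if it satisfies
\begin{enumerate}
\item the inequalities \eqref{eq:DSD} and \eqref{eq:rank};
\item for each $i<j$, with $k$ the remaining mode, the output of Procedure A for $m=I_i$, $n=I_j$, $f=1+(I_k-1)t$, evaluated at $(a,b,\gamma)=(x_i,x_j,1-x_k)$;
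\item the output of Procedure B, if the format is not balanced.
\end{enumerate}
\end{theorem}

If $I_i<I_j$, then the point with $x_i=1/I_i$, $x_j=1/I_j$, $x_k=1-1/I_i+1/I_j$ satisfies \eqref{eq:DSD} but violates \eqref{eq:rank}. These are the vertices called $X_1,Y_1,Z_1$ in \cite{DSD}. Thus, for $N=3$, the conditions \eqref{eq:DSD} are sufficient only in cubic formats.

\begin{example}\label{ex:chain}
Let $m=I_i<n=I_j$, $q=I_k-1$, and $q_l=(n-m)(q+\dots+q^l)$, with $q_0=0$. By induction on $l\geq0$, as long as $q_l<m$, step 2 of pass $l+2$ ends with
\[
\sE=\Big(\sum_{\nu=1}^lq^\nu t^{l+1-\nu},\ \sum_{\nu=0}^lq^\nu t^{l+1-\nu}\Big),\quad \sF=(1,1),\quad Q=q^{l+1},\quad (r,s)=(n-m,m-q_l).
\]
Its output is
\begin{equation}\label{eq:chain}
x_k+l\leq(l+1)m\,x_j+(q_1+\dots+q_l)(x_i-x_j).
\end{equation}
If $n=m+1$, the procedure stops after the last of these passes. For the format $2\times m\times(m+1)$, the inequalities with $1\leq l\leq m-1$ define distinct facets of $\Pi$ (see the end of Section~\ref{sec:two}). So no bounded number of linear inequalities describes $\Pi$ in all third-order formats.
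\end{example}

\begin{example}
The gap is illustrated in \cite[Figure 2]{DSD} by the format $2\times5\times7$. Here $\Pi$ is given by \eqref{eq:DSD} and
\begin{gather*}
x_3\leq2x_2,\qquad x_2\leq2x_3,\qquad x_1\leq5x_3,\\
1+x_1\leq2x_2+8x_3,\qquad 2+x_1\leq6x_2+9x_3,\qquad 1\leq2x_2+4x_3.
\end{gather*}
The second line comes from passes 3, 4, and 5 of Procedure A for $(m,n)=(5,7)$. Procedure B gives the last inequality again.
\end{example}

For tensors of higher order we describe $\Pi$ by the function $\phi(w)=\min_{x\in\Pi}w\cdot x$. By convexity, $\Pi=\{x:\ w\cdot x\geq\phi(w)\text{ for all }w\}$.

\begin{theorem}\label{th:higher}
Let $N\geq3$ and $w\in\mathbb R^N$. Put
\[
J=\{j:w_j>0\},\qquad f=\prod_{k\notin J}\big(1+(I_k-1)t^{-w_k}\big),\qquad w_0=\sum_{k\notin J}w_k .
\]
\begin{enumerate}
\item If $J=\emptyset$, then $\phi(w)=w_0$.
\item If $J=\{j\}$ and $\delta_1\leq\delta_2\leq\cdots$ are the exponents of $f$, listed with multiplicity, then $\phi(w)-w_0$ is the minimum of $(w_j+\delta_1+\dots+\delta_l)/l$ over the integers $1\leq l\leq\min(I_j,f(1))$.
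\item If $J=\{i,j\}$, then $\phi(w)-w_0$ is the minimum of $w_ia+w_jb+\gamma$ subject to $a\geq1/I_i$, $b\geq1/I_j$, and the output of Procedure A for $I_i,I_j,f$.
\item If $|J|\geq3$ and the format $(I_j)_{j\in J}$ is balanced, then $\phi(w)=w_0+\sum_{j\in J}w_j/I_j$.
\item If $|J|=N$ and the format is not balanced, then $\phi(w)$ is the minimum of $w\cdot x$ subject to \eqref{eq:B} and $x_k\geq1/I_k$ for all $k$.
\end{enumerate}
In particular, these formulas determine $\Pi$ if $I_1\leq\dots\leq I_N\leq I_1I_2/2$.
\end{theorem}

\begin{corollary}\label{cor:closed}
Let $I_1\leq\dots\leq I_N\leq I_1+I_2-1$. Suppose that $I_j^2\leq(I_k+1)I_i(I_j-I_i)$ whenever $i,j,k$ are distinct and $I_i<I_j$. Then $x$ is feasible if and only if \eqref{eq:DSD} and \eqref{eq:rank} hold.
\end{corollary}

The corollary contains the description of $\Pi$ for cubic formats given in \cite{DSD}. It also applies, for instance, to tensors of any order whose dimensions lie in $\{5,7,9\}$.

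Section~\ref{sec:aux} contains auxiliary results. Section~\ref{sec:two}, which is the core of the paper, treats Procedure A, and Section~\ref{sec:all} treats Procedure B. The theorems and the corollary are proved in Section~\ref{sec:proofs}. The results that we quote are stated in Appendix~\ref{app}.

Several tools are borrowed. Graded Kronecker representations, and the gluing of representations whose dimension vectors have determinant one, were used by Weist \cite{Weist} to construct torus fixed points. Schofield \cite{Schofield2} used a Euclid-type reduction in the birational classification of quiver moduli. Lemma~\ref{lem:nec} is an instance of the dominance argument of \cite{Ressayre,VW}. The descent in Procedure B is that of \cite{SK,BRV}, and we combine it with a standard highest weight argument.

\section{Auxiliary results}\label{sec:aux}
The group $G=GL(I_1)\times\dots\times GL(I_N)$ acts on tensors by multiplication in each mode.

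\begin{lemma}\label{lem:hw}
Let $K$ be a positive integer and let $\lambda_k\in\frac1K\mathbb Z^{I_k}$, $k=1,\dots,N$, be vectors with coordinate sum $1$. Suppose that a nonzero polynomial function $\varphi$ of $\T$ satisfies
\begin{equation}\label{eq:hw}
\varphi(\mathbf L\cdot\T)=\prod_{k,l}(\mathbf L_k)_{ll}^{K\lambda_{kl}}\,\varphi(\T)
\end{equation}
for all $\mathbf L\in G$ with lower triangular components $\mathbf L_k$. Then some real norm-$1$ tensor has $\mathbf R_k=\diag(\lambda_k)$ for all $k$.
\end{lemma}
\begin{proof}
The function $\varphi$ is homogeneous of degree $K$ and does not vanish on all real tensors. Let a real norm-$1$ tensor maximize $|\varphi(\T)|/\|\T\|^K$. Apply $\exp(y\mathbf X)$ in mode $k$, with $\mathbf X$ real and lower triangular, and differentiate at $y=0$. This gives $\sum_l\lambda_{kl}\mathbf X_{ll}=\tr(\mathbf X\mathbf R_k)$. Since $\mathbf R_k$ is symmetric, the claim follows.
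\end{proof}

By Theorem~\ref{th:NM}, $\Pi$ is a convex polytope with rational vertices. By the same theorem, Lemma~\ref{lem:hw}, and compactness, all its points are attained by real tensors. This is a special case of a result in \cite{OS}. From now on we work over $\C$.

Fix a set $J$ of modes and weights $v_k\geq0$ for $k\notin J$. For a multi-index $\kappa=(i_k)_{k\notin J}$, let $\T_\kappa$ be the subtensor obtained by fixing these indices. Let $\delta_\kappa$ be the sum of the $v_k$ with $i_k\neq1$. Then
\[
f:=\sum_\kappa t^{\delta_\kappa}=\prod_{k\notin J}\big(1+(I_k-1)t^{v_k}\big).
\]
We define the \emph{cost} of $\T$ by
\[
c(\T)=\sum_\kappa\delta_\kappa\|\T_\kappa\|^2=\sum_{k\notin J}v_k\big(\|\T\|^2-(\mathbf R_k)_{11}\big).
\]
For a norm-$1$ tensor,
\begin{equation}\label{eq:cost}
c(\T)\geq\sum_{k\notin J}v_k(1-\sigma_k^2),
\end{equation}
and equality holds after suitable unitary transformations in the modes $k\notin J$.

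\begin{lemma}\label{lem:rank}
Every feasible point satisfies \eqref{eq:rank}.
\end{lemma}
\begin{proof}
Take $J=\{i,j\}$ and all $v_k=1$, and arrange equality in \eqref{eq:cost}. The matrix $\T_{(1,\dots,1)}$ has rank at most $I_i$ and spectral norm at most $\sigma_j$. All other $\kappa$ have $\delta_\kappa\geq1$. Hence $c(\T)\geq1-\|\T_{(1,\dots,1)}\|^2\geq1-I_i\sigma_j^2$.
\end{proof}

\begin{lemma}\label{lem:one}
Let $J=\{j\}$, let $\delta_1\leq\delta_2\leq\cdots$ be the sorted values $\delta_\kappa$, and put $l_0=\min(I_j,f(1))$.
\begin{enumerate}
\item[(i)] If $w_j>0$, the minimum of $w_j\sigma_j^2+c(\T)$ over norm-$1$ tensors is $\min_{1\leq l\leq l_0}(w_j+\delta_1+\dots+\delta_l)/l$.
\item[(ii)] If $a\geq1/l_0$, there is a norm-$1$ tensor with $\sigma_j^2\leq a$ and $c(\T)=\sum_{l<f(1)}(\delta_{l+1}-\delta_l)(1-la)_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $\mathbf T_{(j)}^H\mathbf T_{(j)}$ is an arbitrary positive semidefinite matrix of order $f(1)$, trace $1$, and rank at most $l_0$. The cost is the trace of its product with $\diag(\delta_\kappa)$. For given eigenvalues $\lambda_1\geq\dots\geq\lambda_{l_0}\geq0$, the least cost is therefore $\sum\delta_l\lambda_l$. These eigenvalues range over the simplex with vertices $(1/l,\dots,1/l,0,\dots,0)$, which gives (i). For (ii) take $\lambda_l=\min(a,(1-(l-1)a)_+)$ and sum by parts, using $\delta_1=0$.
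\end{proof}

\section{The case of two modes}\label{sec:two}
In this section $J=\{i,j\}$, $m=I_i$, and $n=I_j$. Let $\Omega$ be the set of triples $(a,b,\gamma)$ for which some norm-$1$ tensor has $\sigma_i^2\leq a$, $\sigma_j^2\leq b$, and $c(\T)\leq\gamma$. By \eqref{eq:cost},
\begin{equation}\label{eq:Omega}
\Omega=\Big\{\Big(x_i,\ x_j,\ \sum_{k\notin J}v_k(1-x_k)\Big):\ x\in\Pi\Big\}+\mathbb R^3_{\geq0}.
\end{equation}
In particular, $\Omega$ is convex.

\begin{proposition}\label{prop:two}
The set $\Omega$ is defined by $a\geq1/m$, $b\geq1/n$, and the output of Procedure A for $m,n,f$.
\end{proposition}

The proof needs some notation and four lemmas.

A \emph{representation} $M$ consists of finite-dimensional spaces $A_M,B_M$, of dimensions $m_M,n_M$, and linear maps $M_\kappa:A_M\to B_M$, one for each $\kappa$. Its \emph{slope} is $\mu(M)=m_M/(m_M+n_M)$. It is \emph{semistable} if no nonzero subrepresentation has larger slope. Nonzero quotients of a semistable $M$ have slope at least $\mu(M)$. Consequently $\Hom(M,M')=0$ if $M$ is semistable and all nonzero subrepresentations of $M'$ have slope less than $\mu(M)$.

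We view a tensor as the representation formed by its $n\times m$ slices $\mathbf T_\kappa$. The matrices $\mathbf R_A=\sum\mathbf T_\kappa^H\mathbf T_\kappa$ and $\mathbf R_B=\sum\mathbf T_\kappa\mathbf T_\kappa^H$ have the same eigenvalues as $\mathbf R_i$ and $\mathbf R_j$.

A representation is \emph{graded} if $A_M$ and $B_M$ are graded by $\mathbb R$ and each $M_\kappa$ raises degrees by $\delta_\kappa$. Its \emph{class} $[M]=(g_M,h_M)\in\Lambda^2$ is the pair of generating functions of the dimensions of the graded pieces. Raising all degrees by $l$ multiplies the class by $t^l$.

The spaces $\Hom(M,M')$ and $\Ext(M,M')$ are the kernel and the cokernel of
\begin{equation}\label{eq:complex}
\begin{split}
\partial:\Hom(A_M,A_{M'})\oplus\Hom(B_M,B_{M'})&\to\bigoplus_\kappa\Hom(A_M,B_{M'}),\\
(X_A,X_B)&\mapsto(X_BM_\kappa-M'_\kappa X_A)_\kappa .
\end{split}
\end{equation}
Let $M,M'$ be graded. To a linear map from degree $e$ to degree $e'$ we assign the \emph{level} $e-e'$ in the domain of $\partial$, and the level $e+\delta_\kappa-e'$ in the $\kappa$th summand of the target. Then $\partial$ preserves levels, so $\Hom$ and $\Ext$ split into pieces $\Hom_l$ and $\Ext_l$. Counting dimensions gives
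\begin{equation}\label{eq:chi}
\chi(M,M'):=\sum_l(\dim\Hom_l-\dim\Ext_l)\,t^l=g_M\bar g_{M'}+h_M\bar h_{M'}-fg_M\bar h_{M'}.
\end{equation}
We extend $\chi$ to $\Lambda^2$ by the last expression, and write $\chi_l$ for the coefficient of $t^l$. A short exact sequence of graded representations, in either argument, gives a six-term exact sequence in each level. In particular, if $Y\subset X$ is graded, the maps
\begin{equation}\label{eq:surj}
\Ext_l(X,M)\to\Ext_l(Y,M)\quad\text{and}\quad\Ext_l(M,X)\to\Ext_l(M,X/Y)\quad\text{are onto.}
\end{equation}

We call a pair $(E,F)$ of graded representations \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(a)] $E$ and $F$ are semistable, $m_Fn_E-m_En_F=1$, and $[E],[F]$ is a basis of $\Lambda^2$.
\item[(b)] For $M,M'\in\{E,F\}$ and $l\leq0$, the spaces $\Hom_l(M,M')$ and $\Ext_l(M,M')$ vanish, except that $\Hom_0(E,E)=\Hom_0(F,F)=\C$ and $\dim\Ext_0(F,E)=Q\geq1$.
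\item[(c)] The least degree in $A_E\oplus A_F$ is $0$ and occurs in $A_F$. The largest degree in $B_E\oplus B_F$ occurs in $B_E$.
\end{enumerate}
Note that (a) implies $\mu(E)<\mu(F)$.

Fix an admissible pair. Choose level-$0$ elements $\zeta_1,\dots,\zeta_Q$ of the target of \eqref{eq:complex} that represent a basis of $\Ext_0(F,E)$. Let $U=(S_1,\dots,S_Q:U_F\to U_E)$ be a representation of the $Q$-Kronecker quiver (see Appendix~\ref{app}). Define a graded representation $\Phi(U)$ on $(E\otimes U_E)\oplus(F\otimes U_F)$ by
\[
\Phi(U)_\kappa=\begin{bmatrix}E_\kappa\otimes1&\sum_\nu\zeta_{\nu,\kappa}\otimes S_\nu\\0&F_\kappa\otimes1\end{bmatrix}.
\]
The functor $\Phi$ is exact. The next lemma is standard; compare \cite{Ringel}.

\begin{lemma}\label{lem:Phi}
For $l<0$, the spaces $\Hom_l(\Phi U,\Phi U')$ and $\Ext_l(\Phi U,\Phi U')$ vanish. For $l=0$ they equal $\Hom(U,U')$ and $\Ext^1(U,U')$.
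\end{lemma}
\begin{proof}
The first claim follows from (b) and the exact sequences. For the second, split the level-$0$ part of \eqref{eq:complex} into blocks. The block of maps from $E$ to $F$ is a quotient complex, which is acyclic by (b). So we may pass to the upper triangular blocks. The two diagonal blocks have kernel $\Hom(U_E,U'_E)\oplus\Hom(U_F,U'_F)$ and no cokernel. The block of maps from $F$ to $E$ has no kernel and has cokernel $\Hom(U_F,U_E')^Q$. The connecting map is $(X_E,X_F)\mapsto(X_ES_\nu-S'_\nu X_F)_\nu$. Its kernel and cokernel are $\Hom(U,U')$ and $\Ext^1(U,U')$.
\end{proof}

The following lemma is the key to the induction.

\begin{lemma}\label{lem:key}
If $U$ is semistable, then $X=\Phi(U)$ is semistable.
\end{lemma}
\begin{proof}
Put $r=\dim U_E$ and $s=\dim U_F$. By (a) we may assume $r,s>0$. Suppose that $X$ is not semistable. Let $Y$ be the unique largest subrepresentation of maximal slope, and put $Z=X/Y$.

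\emph{Step 1: vanishing.} For $y>0$, multiplication of each degree-$e$ piece of $X$ by $y^e$ permutes the subrepresentations and preserves their dimensions. By uniqueness it fixes $Y$, so $Y$ is graded. Moreover, $Y$ is semistable, and all nonzero subrepresentations of $Z$ have slope less than $\mu(Y)$. Since $X$ is an extension of $F^s$ by $E^r$, we have $\mu(E)<\mu(X)<\mu(Y)\leq\mu(F)$. Therefore
\begin{equation}\label{eq:hom0}
\Hom(Y,Z)=\Hom(Y,E)=\Hom(F,Z)=0 .
\end{equation}
By Lemma~\ref{lem:Phi} and \eqref{eq:surj},
\begin{equation}\label{eq:ext0}
\Ext_l(Y,M)=\Ext_l(M,Z)=0\qquad\text{for }l<0,\ M\in\{E,F\}.
\end{equation}

Let $P=\Phi(P_0)$ and $P^\vee=\Phi(P_0^\vee)$, where $P_0$ and $P_0^\vee$ are the projective and the injective representation from Appendix~\ref{app}. Thus $[P]=Q[E]+[F]$ and $[P^\vee]=[E]+Q[F]$. Again by Lemma~\ref{lem:Phi} and \eqref{eq:surj}, $\Ext_0(Y,P^\vee)=\Ext_0(P,Z)=0$.

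Since $U$ is semistable, the maps $S_\nu$ have no common kernel and their images span $U_E$. Hence $X$ embeds in $(P^\vee)^r$ and is a quotient of $P^s$. It follows that
\begin{equation}\label{eq:pos}
\chi_0(Y,P^\vee)=\dim\Hom_0(Y,P^\vee)>0,\qquad \chi_0(P,Z)=\dim\Hom_0(P,Z)>0 .
\end{equation}

\emph{Step 2: $[Y]$ is an integer combination of $[E]$ and $[F]$.} Let $y=y_E[E]+y_F[F]$ and $z=z_E[E]+z_F[F]$ have integer coefficients. By (b), $\chi(y,z)$ has no negative exponents, and its constant term is
\[
\langle y,z\rangle=y_Ez_E+y_Fz_F-Qy_Fz_E .
\]
In particular, $\langle y,P^\vee\rangle=y_E$ and $\langle P,z\rangle=z_F$.

By (a) we can write $[Y]=\sum_lt^ly_l$ and $[Z]=\sum_lt^lz_l$, with $y_l,z_l$ of this form. Let $\alpha$ be the least $l$ with $y_l\neq0$, and let $\omega$ be the largest $l$ with $z_l\neq0$. For $M\in\{E,F,P,P^\vee\}$, the polynomials $\chi(Y,M)$, $\chi(M,Z)$, and $\chi(Y,Z)$ have no exponents below $\alpha$, $-\omega$, and $\alpha-\omega$, respectively. Their coefficients at these exponents are $\langle y_\alpha,M\rangle$, $\langle M,z_\omega\rangle$, and $\langle y_\alpha,z_\omega\rangle$. So \eqref{eq:pos} gives $\alpha\leq0\leq\omega$.

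If $\alpha<0$, then \eqref{eq:hom0} and \eqref{eq:ext0} give $\langle y_\alpha,E\rangle=0$ and $\langle y_\alpha,F\rangle\geq0$. Hence $y_\alpha$ is a positive multiple of $[P]$. Likewise, if $\omega>0$, then $\langle F,z_\omega\rangle=0$ and $\langle E,z_\omega\rangle\geq0$, so $z_\omega$ is a positive multiple of $[P^\vee]$. We have $\langle P,P^\vee\rangle=Q>0$. Using this when $\alpha$ or $\omega$ is nonzero, and \eqref{eq:pos} when it is zero, we get
\[
\langle y_\alpha,P^\vee\rangle>0\quad\text{and}\quad\langle P,z_\omega\rangle>0\qquad\text{in all cases.}
\]
Consequently, if $\alpha<0$ or $\omega>0$, then $\chi_{\alpha-\omega}(Y,Z)=\langle y_\alpha,z_\omega\rangle>0$. This contradicts $\Hom(Y,Z)=0$. So $\alpha=\omega=0$. Since $y_l+z_l=0$ for $l\neq0$, we conclude that $[Y]=y_0$. Write $y_0=y_E[E]+y_F[F]$.

\emph{Step 3: a destabilizing subrepresentation of $U$.} The space $\Hom_0(P,Y)$ is a subspace of $\Hom_0(P,X)=U_F$. Let $U'\subset U$ be the subrepresentation that it generates. Then $\Phi(U')\subset Y$ and
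\[
\dim U'_F=\dim\Hom_0(P,Y)\geq\chi_0(P,Y)=y_F .
\]
The restriction map from $\Hom_0(X,P^\vee)=U_E^*$ to $\Hom_0(\Phi U',P^\vee)=(U'_E)^*$ is onto. It factors through $\Hom_0(Y,P^\vee)$, which has dimension $y_E$ by \eqref{eq:pos}. Hence $\dim U'_E\leq y_E$. By (a), the inequality $\mu(Y)>\mu(X)$ means that $ry_F>sy_E$. Therefore $r\dim U'_F>s\dim U'_E$, which contradicts the semistability of $U$.
\end{proof}

Next we connect gradings with inequalities. Let $(g,h)$ be the class of a graded representation of dimensions $(m,n)$, where $g$ has no negative exponents. Let $\beta$ be the largest exponent of $h$, and put
\[
L(a,b,\tau)=\beta\tau-g'(1)a-(\beta n-h'(1))b .
\]
Thus \eqref{eq:A} reads $\gamma\geq L(a,b,1)$. Assign degrees to the standard bases of $\C^m$ and $\C^n$ according to $g$ and $h$. Let $\mathbf D_A,\mathbf D_B$ be the diagonal matrices of these degrees. The entry $(\mathbf T_\kappa)_{\nu\nu'}$ of a tensor then has level $(\mathbf D_A)_{\nu'\nu'}+\delta_\kappa-(\mathbf D_B)_{\nu\nu}$. Expanding the traces shows that, for every $\T$, $a$, and $b$,
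\begin{equation}\label{eq:slack}
\begin{split}
c(\T)-L(a,b,\|\T\|^2)={}&\sum_{\text{entries}}\text{level}\cdot|\text{entry}|^2+\tr\big(\mathbf D_A(a\mathbf I-\mathbf R_A)\big)\\
&+\tr\big((\beta\mathbf I-\mathbf D_B)(b\mathbf I-\mathbf R_B)\big).
\end{split}
\end{equation}

\begin{lemma}\label{lem:nec}
Suppose that a graded representation $M$ of class $(g,h)$ has $\Ext_l(M,M)=0$ for all $l<0$. Then $\gamma\geq L(a,b,1)$ on $\Omega$.
\end{lemma}
\begin{proof}
Let $V_+$ be the space of tensors whose entries of negative level vanish. It contains $M$. Consider the action map from $GL(m)\times GL(n)\times V_+$ to the space of all tensors. Its differential at $(\mathbf I,\mathbf I,M)$ has image $\operatorname{im}\partial+V_+$. By hypothesis this is the whole space, so the map has dense image.

The space $V_+$ is stable under the matrices that preserve all the subspaces $\{\text{degree}\leq e\}$. By the QR decomposition, a dense set of tensors can thus be brought into $V_+$ by unitary transformations in modes $i$ and $j$. These transformations preserve $c(\T)$, $\sigma_i$, and $\sigma_j$. For $\T\in V_+$, $a=\sigma_i^2$, and $b=\sigma_j^2$, all terms on the right of \eqref{eq:slack} are nonnegative. By continuity, $c(\T)\geq L(\sigma_i^2,\sigma_j^2,\|\T\|^2)$ for all tensors. Finally, $L$ is nonincreasing in $a$ and $b$.
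\end{proof}

Call $(a,b,\tau)$ \emph{$L$-attained} if some tensor has $\|\T\|^2=\tau$, $\mathbf R_A\preceq a\mathbf I$, $\mathbf R_B\preceq b\mathbf I$, and $c(\T)\leq L(a,b,\tau)$. Since $\Omega$ is convex and $\Omega+\mathbb R^3_{\geq0}=\Omega$, the $L$-attained triples form a convex cone. Put
\[
\xi_E=(n_E,m_E,nm_E),\qquad \xi_F=(n_F,m_F,mn_F),\qquad \xi_0=(n,m,mn).
\]

\begin{lemma}\label{lem:att}
\textup{(i)} If some semistable graded representation has class $(g,h)$, then $\xi_0$ is $L$-attained.

\textup{(ii)} If $E,F$ satisfy \textup{(a)} and \textup{(c)}, and $(g,h)=r[E]+s[F]$ with $r,s>0$, then $\xi_E$ and $\xi_F$ are $L$-attained.
\end{lemma}
\begin{proof}
We apply Theorem~\ref{th:King} to the quiver whose vertices are the graded pieces. Suppose that we assign rational weights to the pieces. For a graded subrepresentation $Y$, let $\theta(Y)$ be the weighted dimension of $A_Y$ minus that of $B_Y$. If $\theta\leq0$ always, with equality for the whole representation, then the theorem gives a tensor of the same class with two properties. Its nonzero entries have level $0$, and $\mathbf R_A,\mathbf R_B$ are the diagonal matrices of the weights.

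(i) Take the weight $n$ on $A$ and the weight $m$ on $B$. The right-hand side of \eqref{eq:slack} vanishes for $(a,b)=(n,m)$.

(ii) Consider $\xi_F$. On $F$ take the weights $n_F$ on $A_F$ and $m_F$ on $B_F$. The condition on $\theta$ holds because $F$ is semistable. On $E$ take the same weights, except on the degree-$\beta$ piece of $B_E$. This piece has dimension $\nu>0$ by (c), and we give it the weight $m_F-1/\nu$. Then $\theta(E)=n_Fm_E-m_Fn_E+1=0$. For $0\neq Y\subset E$ we have $\mu(Y)<\mu(F)$. So the integer $n_Fm_Y-m_Fn_Y$ is at most $-1$, and $\theta(Y)\leq0$.

Take the direct sum, in modes $i$ and $j$, of $r$ copies of the tensor obtained from $E$ and $s$ copies of the one obtained from $F$. It has $\mathbf R_A=n_F\mathbf I$ and $\mathbf R_B\preceq m_F\mathbf I$, with equality outside degree $\beta$. Its squared norm is $mn_F$, and the right-hand side of \eqref{eq:slack} vanishes.

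For $\xi_E$ use the weights $n_E$ and $m_E$. Lower the weight of the degree-$0$ piece of $A_F$, of dimension $\nu$, by $1/\nu$. Then $\theta(F)=0$. Every nonzero graded quotient $Z$ of $F$ has $\theta(Z)\geq n_Em_Z-m_En_Z-1\geq0$. So $\theta\leq0$ on graded subrepresentations of $F$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
\emph{Step 1: the procedure follows a sequence of admissible pairs.} We show that, after each execution of step 2, $\sE$ and $\sF$ are the classes of an admissible pair with the stated $Q$, and that $r\sE+s\sF$ equals $(m,n)$ at $t=1$. In the first pass take $E=(0,\C)$ and $F=(\C,0)$ in degree $0$. Here $\epsilon=f$, and (a)--(c) are clear.

Suppose that $(E,F)$ is admissible and that a $Q$-pair splits $(r,s)$. Take $U_1,U_2$ from Theorem~\ref{th:Kron}(i), and put $E'=\Phi(U_1)$ and $F'=\Phi(U_2)$. Their classes are those produced by step 3, and
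\begin{equation}\label{eq:same}
r'[E']+s'[F']=r[E]+s[F].
\end{equation}
The new pair satisfies (a), by Lemma~\ref{lem:key} and $r_1s_2-r_2s_1=1$. It satisfies (c), because $r_1,s_2\geq1$.

By Lemma~\ref{lem:Phi}, all $\Hom$ spaces between $E'$ and $F'$ lie in levels $\geq0$, all $\Ext$ spaces lie in levels $>0$, and $\Hom_0(E',E')=\Hom_0(F',F')=\C$. Also $\Hom(F',E')=0$, by (a). So by \eqref{eq:chi} the next $\epsilon$ is $\sum_{l>0}\dim\Ext_l(F',E')\,t^l$.

If $\epsilon\neq0$, step 2 raises the degrees of $E'$ by the least exponent $l>0$ of $\epsilon$. This lowers the levels of maps from $F'$ to $E'$ by $l$, and raises the levels of maps from $E'$ to $F'$ by $l$. Hence (b) holds, while (a) and (c) are preserved.

\emph{Step 2: necessity.} The bounds $a\geq1/m$ and $b\geq1/n$ are trivial. Inequality \eqref{eq:A} follows from (b) and Lemma~\ref{lem:nec} with $M=E^r\oplus F^s$.

Suppose that the procedure reaches a pair $(E,F)$ with $\epsilon=0$. Then $\Ext(F,E)=0$. So Lemma~\ref{lem:nec} applies to $E^r\oplus F^s$ after the degrees of $E$ are raised by any $l>0$. This shift increases $\beta$, $g'(1)$, and $\beta n-h'(1)$ by $l$, $lrm_E$, and $lsn_F$, respectively. Dividing \eqref{eq:A} by $l$ and letting $l\to\infty$ gives \eqref{eq:A0}.

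\emph{Step 3: sufficiency.} Let $(a,b,\gamma)$ satisfy all the inequalities, and put $\xi=(a,b,1)$. It suffices to show that $\xi$ is $L$-attained for the form $L$ of some pass, since $\gamma\geq L(\xi)$.

In the first pass $\xi_E=(1,0,0)$ and $\xi_F=(0,1,0)$. So $\xi\in\cone(\xi_E,\xi_F,\xi_0)$, because $a\geq1/m$ and $b\geq1/n$. Now suppose that $\xi\in\cone(\xi_E,\xi_F,\xi_0)$ in some pass with an admissible pair and form $L$. By Lemma~\ref{lem:att}(ii), $\xi_E$ and $\xi_F$ are $L$-attained.

If no $Q$-pair splits $(r,s)$, then Theorem~\ref{th:Kron}(ii) and Lemma~\ref{lem:key} give a semistable graded representation of class $(g,h)$. By Lemma~\ref{lem:att}(i), $\xi_0$ is $L$-attained, and hence so is $\xi$.

Otherwise, \eqref{eq:same} and Lemma~\ref{lem:att}(ii) show that $\xi_{E'}$ and $\xi_{F'}$ are $L$-attained for the same $L$. The vector $(m_{E'},n_{E'})$ lies in the cone spanned by $(m_E,n_E)$ and $(m,n)$. So $\xi_{E'}\in\cone(\xi_E,\xi_0)$, and similarly $\xi_{F'}\in\cone(\xi_F,\xi_0)$. Hence
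\[
\cone(\xi_E,\xi_F,\xi_0)=\cone(\xi_E,\xi_F,\xi_{E'},\xi_{F'})\cup\cone(\xi_{E'},\xi_{F'},\xi_0).
\]
If $\xi$ lies in the first cone on the right, we are done. If it lies in the second and the next $\epsilon$ is nonzero, we continue with the next pass.

It remains to treat the second cone when the next $\epsilon$ is zero. The linear form $r'm_{E'}a+s'n_{F'}b-\tau$ vanishes at $\xi_{E'}$ and $\xi_{F'}$, and it equals $-r's'<0$ at $\xi_0$. By \eqref{eq:A0} it is nonnegative at $\xi$. Thus $\xi\in\cone(\xi_{E'},\xi_{F'})$, and $\xi$ is $L$-attained.
\end{proof}

We can now check the claim on facets in Example~\ref{ex:chain}. Let $q=1$, $n=m+1$, and $1\leq l\leq m-1$. By the proof above, $\Omega$ contains points with equality in \eqref{eq:A} over the three non-collinear points
\[
(a,b)=\Big(\frac1m,\frac1m\Big),\qquad\Big(\frac{l+1}{ln},\frac1n\Big),\qquad\Big(\frac{l+2}{(l+1)n},\frac1n\Big).
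\]
All three coefficients on the left of \eqref{eq:A} are positive in this pass. So, by \eqref{eq:Omega}, these points come from points of $\Pi$. Thus the $m-1$ distinct planes given by \eqref{eq:chain} meet $\Pi$ in two-dimensional faces.

\section{The case of all modes}\label{sec:all}
\begin{proposition}\label{prop:all}
Suppose that the format is not balanced. Then every feasible point satisfies \eqref{eq:B}. Conversely, if $x$ satisfies \eqref{eq:B} and $x\geq S$ coordinatewise, then some feasible point $x'$ has $x'\leq x$.
\end{proposition}
\begin{proof}
\emph{Step 1: a dense orbit and its stabilizer.} Consider the format at which the castling steps end. Let $V_k$ be its mode spaces, let $i$ be the mode of dimension $d>D$, and put $W=\bigotimes_{k\neq i}V_k$. Write $V_i=W^*\oplus\C^{d-D}$, and let $\T_0$ be the identity tensor in $W\otimes W^*$. Its orbit is dense. Its stabilizer is the connected group
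\[
H=\Big(\prod_{k\neq i}GL(V_k)\times GL(d-D)\Big)\ltimes\Hom(\C^{d-D},W^*).
\]
Let $\psi(t)\in H$ be the scalar $t$ of $GL(d-D)$. Let $H_0\subset H$ be the group of tuples of scalar matrices with product $1$. Grade every rational $H$-module by the weights of $\psi$. We use two facts.
\begin{enumerate}
\item[(i)] $H$ preserves each subspace $\{\text{degree}\leq e\}$. Indeed, the reductive factor commutes with $\psi$, and the Lie algebra of the other factor has degree $-1$.
\item[(ii)] A character of $H$ that is trivial on $\psi$ and on $H_0$ is trivial. Indeed, it is a product of powers of the determinants of the general linear factors, and the two conditions force all exponents to vanish.
\end{enumerate}

Now undo a castling step in some mode $i$, and again put $W=\bigotimes_{k\neq i}V_k$. The tensor $\T_0$ is an injection $V_i^*\to W$. Put $V_i'=W/V_i^*$ and $V_k'=V_k^*$ for $k\neq i$. Let $\T_0'\in W^*\otimes V_i'$ be the quotient map. The stabilizers of $\T_0$ and $\T_0'$ are both identified with the stabilizer of the subspace $V_i^*\subset W$ in $\prod_{k\neq i}GL(V_k)$. Either tensor has a dense orbit exactly when this subspace has a dense orbit in the Grassmannian. This is the castling correspondence of \cite[\S2]{SK}. It preserves $H_0$, and it changes the graded dimensions of the mode spaces as in Procedure B.

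In the original format we thus obtain a tensor $\T_0$ with dense orbit and stabilizer $H$, such that $p_k$ is the graded dimension of the $k$th mode space. In particular, $c_k\geq0$. In each mode choose a homogeneous basis, ordered by increasing degree, as the standard basis. Let $\mathbf D_k$ be the diagonal matrix of the degrees.

\emph{Step 2: necessity.} Since $\psi$ fixes $\T_0$, the nonzero entries of $\T_0$ have total degree $0$. By the QR decomposition, every tensor in the orbit is unitarily equivalent to one whose nonzero entries have total degree at most $0$. For such a tensor of norm $1$ we have $\sum_k\tr(\mathbf D_k\mathbf R_k)\leq0$. Therefore
\[
\sum_k\beta_k\leq\sum_k\tr\big((\beta_k\mathbf I-\mathbf D_k)\mathbf R_k\big)\leq\sum_kc_k\sigma_k^2 .
\]
By density, \eqref{eq:B} holds on $\Pi$.

\emph{Step 3: the complement of the orbit.} Put $\eta=\sum_kp_k'(1)/p_k(1)$. Before any step is undone, $\eta=(d-D)/d>0$. Undoing a step in mode $i$ multiplies $\eta$ by the ratio of the old to the new value of $p_i(1)$, as differentiation of the update rule shows. So $\eta>0$ at the end. Since $\sum_k c_k/I_k=\sum_k\beta_k-\eta$, the point $S$ violates \eqref{eq:B} and is not feasible.

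Suppose that the complement of the dense orbit had a component of codimension one. As $G$ is connected, this component would be $G$-stable. So $G$ would multiply its equation by a product of powers of determinants. Lemma~\ref{lem:hw} would then make $S$ feasible. Hence the complement has codimension at least two, and every regular function on the orbit extends to a polynomial.

\emph{Step 4: sufficiency.} Moving $x$ toward $S$, we may assume equality in \eqref{eq:B}. Since $\Pi+\mathbb R^N_{\geq0}$ is closed, we may also assume that $x$ is rational. Let $\lambda_k$ have the entry $x_k$ at the basis vectors of degree less than $\beta_k$, and a constant entry $y_k$ at the others, so that its coordinate sum is $1$. Then $y_k\leq x_k$, because $x_k\geq1/I_k$. Moreover,
\begin{equation}\label{eq:zero}
\sum_k\tr\big(\mathbf D_k\diag(\lambda_k)\big)=\sum_k(\beta_k-c_kx_k)=0 .
\end{equation}
Let $K$ be a common denominator of all $x_k$ and $y_k$. Let $\Delta_k$ be the leading principal minor on the basis vectors of degree less than $\beta_k$, with $\Delta_k=1$ if there are none. Define a regular function on $G$ by
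\[
\varphi(\mathbf G)=\prod_k\det(\mathbf G_k)^{Ky_k}\,\Delta_k(\mathbf G_k)^{K(x_k-y_k)} .
\]
By (i), $\varphi(\mathbf G\mathbf H)=\varphi(\mathbf G)\varphi(\mathbf H)$ for $\mathbf H\in H$. The character $\varphi|_H$ is trivial on $H_0$, because each $\lambda_k$ has sum $1$. It is trivial on $\psi$ by \eqref{eq:zero}. By (ii) it is trivial.

So $\varphi$ defines a regular function on the orbit $G/H$, which extends to a polynomial by Step 3. This polynomial satisfies \eqref{eq:hw}. Lemma~\ref{lem:hw} gives a norm-$1$ tensor with $\mathbf R_k=\diag(\lambda_k)\preceq x_k\mathbf I$ for all $k$.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:higher} and Corollary \ref{cor:closed}}\label{sec:proofs}
\begin{proof}[Proof of Theorem~\ref{th:higher}]
Put $v_k=-w_k$ for $k\notin J$. By \eqref{eq:cost},
\[
\phi(w)=w_0+\min_{\|\T\|=1}\Big(\sum_{j\in J}w_j\sigma_j^2+c(\T)\Big).
\]
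A rank-$1$ tensor gives statement 1. Statements 2, 3, and 5 follow from Lemma~\ref{lem:one}(i), Proposition~\ref{prop:two}, and Proposition~\ref{prop:all}, respectively.

For statement 4, Theorem~\ref{th:BRV} gives a norm-$1$ tensor of format $(I_j)_{j\in J}$ with $\sigma_j^2=1/I_j$ for all $j\in J$. Use it as $\T_{(1,\dots,1)}$ and set the other subtensors to zero. The cost is $0$, so all terms are minimal simultaneously.

Finally, if $I_1\leq\dots\leq I_N\leq I_1I_2/2$, then every subformat with at least three modes has $d\leq D/2$ and is balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Necessity follows from \cite{DSD}, Lemma~\ref{lem:rank}, and Propositions~\ref{prop:two} and~\ref{prop:all}.

Conversely, suppose that $x$ satisfies the inequalities but is not feasible. Then $w\cdot x<\phi(w)$ for some $w$. After a perturbation, the numbers $|w_k|$ are nonzero and distinct. Put $J=\{j:w_j>0\}$ and $v_k=-w_k$ for $k\notin J$. By \eqref{eq:cost}, we reach a contradiction if we find a norm-$1$ tensor with
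\begin{equation}\label{eq:goal}
\sigma_j^2\leq x_j\quad(j\in J),\qquad c(\T)\leq\sum_{k\notin J}v_k(1-x_k).
\end{equation}
If $J=\emptyset$, take the tensor whose only nonzero entry is $\T_{111}=1$. If $|J|=2$, scale $w$ so that the remaining weight $v_k$ is $1$, and apply Proposition~\ref{prop:two}. If $|J|=3$, apply Theorem~\ref{th:BRV} or Proposition~\ref{prop:all}.

Let $J=\{j\}$, and call the other modes $i,k$, where $v_i<v_k$. We have $x_j\geq1/I_j$ and $x_j\geq x_k/I_i\geq1/(I_iI_k)$. So Lemma~\ref{lem:one}(ii) applies with $a=x_j$. The sorted exponents are $0$, then $v_i$ ($I_i-1$ times), then $v_k$ ($I_k-1$ times), and then $v_i+v_k$. The resulting cost is
\begin{equation}\label{eq:greedy}
v_i(1-a)+(v_k-v_i)(1-I_ia)_++v_i\big(1-(I_i+I_k-1)a\big)_+ .
\end{equation}
By \eqref{eq:DSD} and \eqref{eq:rank},
\[
1-x_k\geq(1-I_ia)_+,\qquad (1-x_i)+(1-x_k)\geq\max\big(1-a,\ 2-(I_i+I_k)a\big).
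\]
Multiply the first inequality by $v_k-v_i$ and the second by $v_i$, and add. This shows that \eqref{eq:greedy} is at most $v_i(1-x_i)+v_k(1-x_k)$, which is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
Only sufficiency needs proof. As above, we establish \eqref{eq:goal} for distinct positive weights $v_k$. The case $J=\emptyset$ is trivial.

Let $|J|\geq3$. The largest dimension in $(I_j)_{j\in J}$ is at most the sum of two others minus one. So this format has a nonconstant hyperdeterminant \cite[Chapter 14]{GKZ}, which is invariant under the product of the special linear groups. By Lemma~\ref{lem:hw}, some norm-$1$ tensor of this format has $\sigma_j^2=1/I_j$ for all $j\in J$. Use it as $\T_{(1,\dots,1)}$.

Let $J=\{i,j\}$ with $m=I_i\leq n=I_j$, and let $v_k$ be the least weight. The first pass of Procedure A outputs $\gamma\geq0$, and it is the last pass if $m=n$. If $m<n$, the second pass has $\epsilon=f-1$, $Q=I_k-1$, and $(r,s)=(n-m,m)$. It outputs $\gamma\geq v_k(1-mb)$. The hypothesis says that $r^2+s^2\leq Qrs$, so the procedure stops by Theorem~\ref{th:Kron}(ii). By \eqref{eq:DSD} and \eqref{eq:rank}, both inequalities hold for $b=x_j$ and $\gamma=\sum_{l\notin J}v_l(1-x_l)$. Now apply Proposition~\ref{prop:two}.

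Let $J=\{j\}$, let $v_i<v_k$ be the two least weights, and put $a=x_j$. Since $1/a\leq I_j\leq I_i+I_k-1$, the cost in Lemma~\ref{lem:one}(ii) consists of the first two terms of \eqref{eq:greedy}. By \eqref{eq:DSD} and \eqref{eq:rank}, it is at most
\[
v_i\sum_{l\neq j}(1-x_l)+(v_k-v_i)\sum_{l\neq i,j}(1-x_l)\leq\sum_{l\neq j}v_l(1-x_l).\qedhere
\]
\end{proof}

\section{Conclusion}
We have determined the feasible largest ML singular values of real and complex third-order tensors in every format (Theorem~\ref{th:main}). This closes the gap left in \cite{DSD}. The answer depends on the arithmetic of the dimensions, and the number of facets is unbounded. Unlike the constructions in \cite{DSD}, our existence proof does not produce tensors with nonnegative entries.

For $N\geq4$ we have determined the feasible set whenever all proper subformats with at least three modes are balanced (Theorem~\ref{th:higher}). For the other formats of order $N\geq4$ our answer is incomplete. We do not compute $\phi(w)$ when the positive entries of $w$ select a proper subformat that has at least three modes and is not balanced.

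\appendix
\section{Results quoted from the literature}\label{app}
\begin{theorem}[\cite{Ness,Brion}]\label{th:NM}
The tuples $(\lambda_1,\dots,\lambda_N)$ of decreasingly ordered spectra of $\mathbf R_1,\dots,\mathbf R_N$, taken over all complex norm-$1$ tensors of a given format, form a convex polytope with rational vertices. For each of its rational points there are $K$ and a nonzero polynomial $\varphi$ satisfying \eqref{eq:hw}.
\end{theorem}

\begin{theorem}[{\cite[Section 6]{King}}]\label{th:King}
Let $M$ be a complex representation of a finite quiver. Let $\theta_v$ be rational numbers attached to the vertices, and put $\theta(Y)=\sum_v\theta_v\dim Y_v$. Suppose that $\theta(M)=0$ and that $\theta(Y)\leq0$ for all subrepresentations $Y$. Then there is a representation with the same dimension vector whose matrices satisfy, at every vertex $v$,
\[
\sum_{\text{arrows out of }v}\mathbf T^H\mathbf T-\sum_{\text{arrows into }v}\mathbf T\mathbf T^H=\theta_v\mathbf I .
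\]
\end{theorem}

A representation $U$ of the \emph{$Q$-Kronecker quiver} consists of $Q$ linear maps $U_F\to U_E$. Its dimension is $(r,s)=(\dim U_E,\dim U_F)$. It is semistable if $r\dim U_F'\leq s\dim U_E'$ for all subrepresentations $U'$. There are a projective representation $P_0$ of dimension $(Q,1)$ and an injective representation $P_0^\vee$ of dimension $(1,Q)$, with $\Hom(P_0,U)=U_F$ and $\Hom(U,P_0^\vee)=U_E^*$. The $Q$-pairs are the dimensions of consecutive preprojective or preinjective representations. The next statement combines the description of the roots of this quiver \cite{Kac} with the stability of general representations of Schur roots \cite{Schofield1,King}.

\begin{theorem}\label{th:Kron}
\textup{(i)} For every $Q$-pair there are semistable representations $U_1,U_2$ of dimensions $(r_1,s_1)$ and $(r_2,s_2)$, each with only scalar endomorphisms, such that $\Ext^1(U_1\oplus U_2,U_1\oplus U_2)=0$.

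\textup{(ii)} A pair $(r,s)$ of positive integers is split by no $Q$-pair if and only if it is a multiple of a member of a $Q$-pair or $r^2+s^2\leq Qrs$. In this case there is a semistable representation of dimension $(r,s)$.
\end{theorem}

\begin{theorem}[\cite{BRV}]\label{th:BRV}
The point $S=(1/I_1,\dots,1/I_N)$ is feasible if and only if the format is balanced.
\end{theorem}

\end{document}
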